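# The optimality of multivariate *k*-statistics among fast estimators of cumulants

Claude

*Autonomous unpublished manuscript*

From $n$ sub-Gaussian observations in $\mathbb R^p$, the multivariate $k$-statistic of order $d\ge3$ estimates the array of cumulants with spectral error of order at most $\sqrt{p/n}+p^{d/2}/n$. Slow estimators can remove the second term, and it has been an open question whether fast ones can. We show that any estimator which does so can be converted, in polynomial time, into a test for a hidden dependence that is believed to be computationally undetectable. Under the corresponding hardness hypotheses, the $k$-statistic is therefore optimal, up to a constant factor, among all polynomial-time estimators, and $p^{d/2}$ is the threshold sample size for consistency. For polynomials in the data of degree up to a power of $p$, we prove the same lower bound without any hypothesis.

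## 1. Introduction

Fisher (1929) proposed $k$-statistics as symmetric unbiased estimators of cumulants, and Halmos (1946) showed that such estimators have least variance among the unbiased ones. Much of the later literature asks how they can be computed. Tukey (1950) organized the algebra by means of polykays, Kaplan (1952) and McCullagh (1987) by means of tensors, and Speed (1983) by means of the partition lattice. Andrews and Stafford (2000) turned the algebra into symbolic procedures. Di Nardo, Guarino and Senato (2008) gave a common umbral formula for the whole family, together with a fast algorithm. As a result, all the $k$-statistics of a fixed order can be evaluated in time polynomial in the sample size $n$ and the dimension $p$.

A more basic question remains. If unbiasedness is given up, can some other fast algorithm estimate cumulants better? In high dimension there is much room for improvement. When the error is measured uniformly over all projections, that is, in spectral norm, sample moments of order $d$ have error of order
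$$\sqrt{p/n}+p^{d/2}/n; \tag{1.1}$$
see Guédon and Rudelson (2007) and Al-Ghattas, Chen and Sanz-Alonso (2025). The second term comes from the directions pointing at the data, and it dominates when $n<p^{d-1}$. Mendelson (2021) showed that trimming separately in each direction allows the estimation of moments from order $p$ observations. Tang, Han and Zhang (2026a) showed that the minimax rate for cumulants is $\sqrt{p/n}$, up to logarithmic factors. Their estimator is not known to be computable in polynomial time, and they describe the computational complexity of the estimation problem as largely open.

There is a specific obstacle. Hardness of estimation is usually deduced from hardness of testing, by checking whether the estimate is large. But the spectral norm of an array of order $d\ge3$ is NP-hard to compute (Hillar and Lim (2013)), so this check is not available. Indeed, Tang, Han and Zhang (2026a, 2026b) exhibit a range of signals that sample cumulants estimate accurately and that no low-degree test detects.

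In this paper, we overcome this obstacle and determine the rate of fast estimation. We prove that an estimator which improves on the second term of (1.1) by a large enough constant can be used, as a black box, to detect a hidden dependence from only slightly more than $n$ observations. This reduction is unconditional. Combined with a hardness hypothesis for the detection problem, it shows that (1.1), truncated at 1, is the optimal rate among all polynomial-time estimators. For $n$ above $p^{(3d-2)/4}$, the usual hardness conjecture for tensor principal component analysis suffices. For polynomials in the data, and more generally for $U$-statistics, of order up to a power of $p$, no hypothesis is needed.

The argument dilutes the sample with artificial Gaussian noise. An accurate estimator responds linearly to the proportion of genuine data. We show that an estimator with small spectral error cannot obtain this response from single observations, and that interactions among a few observations can be cancelled by extrapolation. What remains comes from interactions of high order. Resampling makes these negligible under pure noise, so they can be recognized in the Euclidean norm, which is easy to compute.

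The tools are classical: the decomposition of Hoeffding (1948) and numerical differentiation. The second moment computation of Section 5 is the usual one of the low-degree method (Kunisky, Wein and Bandeira (2022), Brennan *et al.* (2021)). Resampling has been used to amplify distinguishers for planted cliques by Nagda and Raghavendra (2025). The completion of a covariance matrix in Section 7 is in the spirit of the Gaussian reductions of Brennan and Bresler (2020).

Section 2 fixes notation and bounds the error of the $k$-statistic. In Section 3, we introduce the laws with a hidden dependence. Section 4 studies the response of an arbitrary estimator to dilution. Section 5 contains the unconditional lower bound, and Section 6 the reduction from testing to estimation. The optimality theorem is proved in Section 7. Some remarks on the scope of the results close the paper.

## 2. Background to *k*-statistics in high dimension

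The order $d\ge3$ is fixed throughout. The letters $c$ and $C$ denote positive constants that depend only on $d$ and on any exponents fixed in the statement at hand.

An *array* is an element of $(\mathbb R^p)^{\otimes d}$. We denote the Euclidean inner product and norm of arrays by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. The *spectral norm* is
$$\|T\|=\sup\{|\langle T,u_1\otimes\cdots\otimes u_d\rangle|:\ |u_1|=\cdots=|u_d|=1\}.$$
Fixing all indices but one gives a vector of length at most $\|T\|$. Hence
$$\|T\|\le\|T\|_2\le p^{(d-1)/2}\|T\|. \tag{2.1}$$

Let $\Pi_d$ be the set of partitions of $[d]=\{1,\ldots,d\}$. The *cumulant array* $\kappa(P)$ of a random vector $X$ with law $P$ is defined by
$$\langle\kappa(P),u_1\otimes\cdots\otimes u_d\rangle=\sum_{\pi\in\Pi_d}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}E\prod_{j\in B}\langle u_j,X\rangle. \tag{2.2}$$
Number the blocks of each $\pi$, let $\pi(j)$ be the number of the block containing $j$, and set
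$$h(x_1,\ldots,x_d)=\sum_{\pi\in\Pi_d}(-1)^{|\pi|-1}(|\pi|-1)!\;x_{\pi(1)}\otimes\cdots\otimes x_{\pi(d)}.$$
The *multivariate $k$-statistic* $\mathbf k$ is the average of $h(X_{i_1},\ldots,X_{i_d})$ over all $d$-tuples of distinct indices in $[n]$. By (2.2), it is unbiased. Theorem 6.2 of Di Nardo, Guarino and Senato (2008) expresses its entries in power sums, so $\mathbf k$ can be computed in $O(np^d)$ operations.

Let $\mathcal P$ be the class of laws on $\mathbb R^p$ such that
$$E\exp(\langle u,X\rangle^2/4)\le3\qquad\text{for every unit vector }u.$$
An *estimator* is an array-valued function $T$ of $n$ independent observations and, possibly, of auxiliary random numbers. Its *risk* is
$$R(T)=\sup_{P\in\mathcal P}\big(E\|T-\kappa(P)\|^2\big)^{1/2}.$$
Since $\|\kappa(P)\|\le C$ on $\mathcal P$, the estimator $T=0$ has bounded risk. The rate of interest is
$$r_{n,p}=\min\{1,\ \sqrt{p/n}+p^{d/2}/n\}.$$

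The next bound is known for sample moments and sample cumulants. We include the short proof for $k$-statistics.

**Proposition 2.1 (Risk of the $k$-statistic).** *If $d\le n\le e^p$, then*
$$R(\mathbf k)\le C\big(\sqrt{p/n}+p^{d/2}/n\big).$$

**Proof.** Let $m=\lfloor n/d\rfloor$. As in Hoeffding (1963), $\mathbf k$ is an average of arrays, each of which is distributed as the mean $\bar h$ of $m$ independent copies of $h(X_1,\ldots,X_d)$. By convexity, it is enough to bound $\bar h-\kappa$.

Fix unit vectors $u_j$, and let $\xi=\langle h-\kappa,u_1\otimes\cdots\otimes u_d\rangle$. Hölder's inequality gives $\|\xi\|_{L^r}\le Cr^{d/2}$ for $r\ge2$. By Corollary 2 of Latała (1997) and symmetrization, independent copies of a centred variable satisfy
$$\|\xi_1+\cdots+\xi_m\|_{L^s}\le C\sup_{2\le r\le s}\frac sr\Big(\frac ms\Big)^{1/r}\|\xi\|_{L^r},\qquad s\ge2.$$
The logarithm of $r^{d/2-1}(m/s)^{1/r}$ is convex in $1/r$, so this expression is largest at $r=2$ or at $r=s$. For $s=2p$, the right-hand side is therefore at most $C(\sqrt{pm}+p^{d/2})$.

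The unit sphere has a $1/(2d)$-net with at most $(4d+1)^p$ points, and the spectral norm is at most twice the maximum over $d$-tuples from this net. Taking that maximum multiplies the $L^{2p}$ bound by at most $(4d+1)^{d/2}$. Dividing by $m$, the result follows. □

## 3. Laws with a hidden dependence

Let $q=\lfloor p/d\rfloor\ge2$. We split the first $dq$ coordinates of $x\in\mathbb R^p$ into blocks $x^1,\ldots,x^d\in\mathbb R^q$. For an array $T$, let $[T]\in(\mathbb R^q)^{\otimes d}$ be the subarray whose $j$th index runs over the $j$th block. Then $\|[T]\|\le\|T\|$, and (2.1) holds for $[T]$ with $q$ in place of $p$.

A *direction* is a $d$-tuple of unit vectors $v_1,\ldots,v_d\in\mathbb R^q$. We write $v$ both for the tuple and for the array $v_1\otimes\cdots\otimes v_d$. The symbol $E_v$ denotes the average over independent uniform $v_1,\ldots,v_d$. The standard Gaussian law on $\mathbb R^p$ is denoted by $\gamma$.

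**Definition 3.1.** Let $Z$ be a standard Gaussian vector in $\mathbb R^d$. A *link of strength* $\lambda>0$ is a measurable function $\psi:\mathbb R^d\to[-1,1]$, unchanged when any two of its arguments change sign, such that
$$E\psi(Z)=0,\qquad E[Z_1\cdots Z_d\,\psi(Z)]=\lambda,\qquad E\psi(Z)^2\le2^d\lambda^2.$$

Given a link, set $\psi_v(x)=\psi(\langle v_1,x^1\rangle,\ldots,\langle v_d,x^d\rangle)$ and
$$P_{v,t}(dx)=(1+t\psi_v(x))\,\gamma(dx),\qquad 0\le t\le1.$$
Thus $P_{v,t}=(1-t)\gamma+tP_{v,1}$ is obtained by diluting $P_{v,1}$ with Gaussian noise. This can be done without knowing $v$.

**Lemma 3.1.** *The law $P_{v,t}$ belongs to $\mathcal P$, and $[\kappa(P_{v,t})]=t\lambda v$.*

**Proof.** The density with respect to $\gamma$ is at most 2, so $E\exp(\langle u,X\rangle^2/4)\le2\sqrt2<3$.

Take $u_1,\ldots,u_d\in\mathbb R^q$ and a non-empty proper subset $B$ of $[d]$. Changing the sign of one block in $B$ and one block outside $B$ preserves the law. Hence $E\prod_{j\in B}\langle u_j,X^j\rangle=0$, and only the one-block partition contributes to (2.2). Splitting each $u_j$ along $v_j$ and its orthogonal complement shows that this contribution is $t\lambda\prod_j\langle u_j,v_j\rangle$. □

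***Example 3.1 (Sign link).*** For $0<\alpha\le1$, the function $\psi(z)=\alpha\,\mathrm{sign}(z_1\cdots z_d)$ is a link of strength $\lambda=\alpha(2/\pi)^{d/2}$. We call $\alpha$ its *amplitude*. By the arcsine formula,
$$|E_\gamma\psi_v\psi_{v'}|=\alpha^2\prod_j\frac2\pi\,|\arcsin\langle v_j,v_j'\rangle|\le\alpha^2\prod_j|\langle v_j,v_j'\rangle|. \tag{3.1}$$
Laws of this form are used by Dudeja and Hsu (2024) for canonical correlation analysis of order $d$.

The first term of (1.1) cannot be improved by any estimator, as shown by Tang, Han and Zhang (2026a). For our class, the usual argument runs as follows.

**Proposition 3.1.** *If $n\ge p$ and $p$ is large, then every estimator satisfies $R(T)\ge c\sqrt{p/n}$.*

**Proof.** Fix $v_2,\ldots,v_d$, and let $v_1$ range over $M\ge e^{cq}$ unit vectors at mutual distance at least 1. Use the sign link of amplitude $\alpha=c_0\sqrt{q/n}$. By Lemma 3.1, the cumulant arrays of the laws $P_{v,1}$ are at mutual distance at least $\lambda$. The Kullback–Leibler divergence of $P_{v,1}^n$ from $\gamma^n$ is at most $n\alpha^2$, which is less than $\frac14\log M$ for small $c_0$. Fano's inequality gives $R(T)\ge\lambda/4$. □

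## 4. The response of an estimator to dilution

In this section, $\psi$ is a link of strength $\lambda$ and $T$ is any estimator with $R(T)\le\varepsilon$.

We first symmetrize $T$. Draw independent Haar orthogonal matrices $O_1,\ldots,O_d$ of order $q$. Let $O$ act on $\mathbb R^p$ block by block, fixing the remaining coordinates, and let it act on subarrays as $O_1\otimes\cdots\otimes O_d$. Set
$$S(x_1,\ldots,x_n)=O^{-1}[T(Ox_1,\ldots,Ox_n)].$$
Since $O$ maps $P_{v,t}$ to $P_{Ov,t}$ and preserves the spectral norm, Lemma 3.1 gives
$$E\|S-t\lambda v\|^2\le\varepsilon^2\qquad\text{under }P_{v,t}^n. \tag{4.1}$$

Let $F(x_1,\ldots,x_n)$ be the expectation of $S$ over $O$ and the auxiliary random numbers. Then $F$ is *equivariant*: rotating the blocks of all the observations rotates $F$ in the same way. By (4.1) with $t=0$ and by (2.1),
$$E_\gamma\|F\|^2\le\varepsilon^2,\qquad E_\gamma\|F\|_2^2\le q^{d-1}\varepsilon^2, \tag{4.2}$$
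where $E_\gamma$ refers to a sample from $\gamma$.

Expanding the density $\prod_i(1+t\psi_v(x_i))$, we find that the mean of $\langle F,v\rangle$ under $P_{v,t}^n$ is the polynomial
$$f(t)=\sum_{k=0}^na_kt^k,\qquad a_k=\sum_{A\subseteq[n],\,|A|=k}E_\gamma\Big[\langle F,v\rangle\prod_{i\in A}\psi_v(X_i)\Big]. \tag{4.3}$$
By equivariance, the coefficients $a_k$ do not depend on $v$. By (4.1),
$$|f(t)-\lambda t|\le\varepsilon,\qquad0\le t\le1. \tag{4.4}$$

In view of (4.4), one would expect $a_1$ to be close to $\lambda$, as it is for an unbiased estimator. The next lemma shows that this is impossible when $\varepsilon$ is much smaller than $p^{d/2}/n$.

**Lemma 4.1 (First-order response).** *We have*
$$|a_1|\le2^{d/2}\lambda\,\frac{n\varepsilon}{q^{d/2}}.$$

**Proof.** Averaging (4.3) over $v$, we obtain
$$a_1=\sum_{i=1}^nE_\gamma\langle F,H(X_i)\rangle,\qquad H(x)=E_v[\psi_v(x)\,v].$$
Let $e_j=x^j/|x^j|$, and write $v_j=\rho_je_j+y_j$ with $y_j$ orthogonal to $e_j$. Replacing any one $y_j$ by $-y_j$ changes neither the law of $v$ nor $\psi_v(x)$. Therefore
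$$H(x)=g(x)\,e_1\otimes\cdots\otimes e_d,\qquad g(x)=E_v[\rho_1\cdots\rho_d\,\psi_v(x)].$$
The $\rho_j$ are independent, with $E\rho_j^2=1/q$. The Cauchy–Schwarz inequality gives $g(x)^2\le q^{-d}E_v\psi_v(x)^2$, and so $E_\gamma g^2\le q^{-d}2^d\lambda^2$.

Since $H(x)$ has rank one, $|\langle F,H(X_i)\rangle|\le\|F\|\,|g(X_i)|$. The result follows from (4.2) and the Cauchy–Schwarz inequality. □

The coefficients of small order can be eliminated by extrapolation. Fix an integer $K\ge1$, let $\Delta$ be the forward difference with step $1/K$, and define weights $w_0,\ldots,w_K$ by
$$\sum_{j=0}^Kw_j\,\phi(j/K)=K\sum_{m=1}^K\frac{(-1)^{m-1}}m\,\Delta^m\phi(0).$$
On polynomials, differentiation is $K\log(1+\Delta)$. Hence the right-hand side equals $\phi'(0)$ whenever $\phi$ is a polynomial of degree at most $K$. Setting $\omega_k=\sum_jw_j(j/K)^k$ and $\Omega=\sum_j|w_j|$, we have
$$\omega_1=1,\qquad\omega_0=\omega_2=\cdots=\omega_K=0,\qquad|\omega_k|\le\Omega\quad\text{for every }k. \tag{4.5}$$
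The number $\Omega$ depends only on $K$.

***Example 4.1.*** For $K=2$, the weights are $-3,4,-1$. The combination $-3f(0)+4f(1/2)-f(1)$ retains $a_1$ and removes $a_0$ and $a_2$.

Applying the weights to (4.4) and using (4.5) and Lemma 4.1, we obtain the following inequality.

**Proposition 4.1.** *For every $K\ge1$,*
$$\lambda\le\Omega\varepsilon+2^{d/2}\lambda\,\frac{n\varepsilon}{q^{d/2}}+\Omega\sum_{k>K}|a_k|.$$

Thus an estimator that is more accurate than the $k$-statistic must draw its information from interactions among more than $K$ observations.

## 5. Polynomial estimators

We say that an estimator has *order at most $D$* if it is a sum of $\gamma$-square-integrable functions, each depending on at most $D$ of the observations. This covers $U$-statistics of order $D$ with arbitrary kernels. It also covers all arrays whose entries are polynomials of degree at most $D$ in the data, and hence all combinations of multivariate polykays of that degree, biased or not.

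**Theorem 5.1 (Estimators of moderate order).** *Let $n=\lceil p^a\rceil$, where $a>0$ and $a\ne d/2$, and let*
$$0<\zeta<\frac{|2a-d|}{d-2}.$$
*For all large $p$, every estimator of order at most $p^\zeta$ satisfies $R(T)\ge c\,r_{n,p}$.*

**Proof.** Let $\varepsilon=R(T)$ and $D=p^\zeta$. Use the sign link of amplitude $\alpha=\min\{1,p^{d/2}/n\}$. The symmetrized estimator $F$ also has order at most $D$. Since $E_\gamma\psi_v=0$, we have $a_k=0$ for $k>D$.

For $1\le k\le D$, averaging (4.3) over $v$ gives $a_k=E_\gamma\langle F,H_k\rangle$, where
$$H_k=\sum_{|A|=k}E_v\Big[v\prod_{i\in A}\psi_v(X_i)\Big].$$
Terms with different $A$ are orthogonal. Let $\rho$ be a coordinate of a uniform unit vector in $\mathbb R^q$. Then $E\rho^{2k}\le(2k-1)!!/q^k\le(k/q)^k$. By (3.1),
$$E_\gamma\|H_k\|_2^2=\binom nkE_vE_{v'}\big[\langle v,v'\rangle(E_\gamma\psi_v\psi_{v'})^k\big]\le\binom nk\alpha^{2k}(E|\rho|^k)^d\le\Big(\frac{e\,n\alpha^2k^{d/2-1}}{q^{d/2}}\Big)^k.$$

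Now $n\alpha^2\le2p^{d/2-|a-d/2|}$. By the condition on $\zeta$, there is $\eta>0$ such that the last bracket is at most $q^{-\eta}$ for all $k\le D$ and all large $p$. From (4.2),
$$|a_k|\le\varepsilon\,q^{(d-1)/2}q^{-\eta k/2}.$$
Taking $K=\lceil d/\eta\rceil$, we obtain $\sum_{k>K}|a_k|\le\varepsilon$ for large $p$. Proposition 4.1 becomes
$$\lambda\le2\Omega\varepsilon+C\lambda\,n\varepsilon/p^{d/2}.$$
One of the two terms on the right is at least $\lambda/2$, and in either case $\varepsilon\ge c\alpha$.

If $a<d/2$, then $\alpha=r_{n,p}=1$ for large $p$. If $a>d/2$, the result follows by combining $\varepsilon\ge c\alpha$ with Proposition 3.1. □

## 6. From estimators to tests

A general algorithm may have interactions of every order, and the sum in Proposition 4.1 need not be small. We now show that, when it is not small, it can be detected.

Recall the Hoeffding decomposition of $F$ under $\gamma^n$:
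$$F=\sum_{A\subseteq[n]}F_A.$$
Here $F_A$ depends only on the observations indexed by $A$, and it has $\gamma$-mean zero in each of them. The terms are orthogonal, so $\sum_AE_\gamma\|F_A\|_2^2=E_\gamma\|F\|_2^2$.

**Theorem 6.1 (Reduction).** *Fix $\eta>0$, and let $L=\lceil q^\eta\rceil$. Let $\psi$ be a link of strength $\lambda$, and let $T$ be an estimator based on $n$ observations with $R(T)\le\varepsilon$. There is a test based on $Ln$ observations with the following properties.*

(i) *It evaluates $T$ at most $Cn^3q^d$ times, and the number of its other operations is polynomial in $n$ and $p$.*

(ii) *It depends on $\psi$ only through a threshold $\tau$, which may be any number in $[\lambda/3,2\lambda/3]$.*

(iii) *It accepts under $\gamma$, and it rejects under each $P_{v,1}$, except with probability at most*
$$C\Big(\frac\varepsilon\lambda+\frac{n\varepsilon}{q^{d/2}}+\frac1{\sqrt q}\Big). \tag{6.1}$$

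**Proof.** Let $K=\lceil d/\eta\rceil$. Divide the observations into $n$ groups of size $L$, and let $\nu_i$ be the empirical law of the $i$th group. Define
$$U(t)=\int F\,d\bigotimes_{i=1}^n\big((1-t)\gamma+t\nu_i\big).$$
This is the average output of $S$ when its $i$th input is drawn from the $i$th group with probability $t$, and is a fresh Gaussian vector otherwise. Each $F_A$ vanishes when one of its arguments is integrated against $\gamma$. Hence
$$U(t)=\sum_{A\subseteq[n]}t^{|A|}U_A,\qquad U_A=\int F_A\,d\bigotimes_{i\in A}\nu_i.$$
Our statistic is
$$W=\sum_{j=0}^Kw_jU(j/K)-\sum_{i=1}^nU_{\{i\}}=\sum_{|A|>K}\omega_{|A|}U_A, \tag{6.2}$$
where the second equality follows from (4.5).

*The law $\gamma$.* The array $U_A$ is the mean of $L^{|A|}$ orthogonal copies of $F_A$, and the $U_A$ are mutually orthogonal. By (4.2) and the last expression in (6.2),
$$E\|W\|_2^2=\sum_{|A|>K}\omega_{|A|}^2L^{-|A|}E_\gamma\|F_A\|_2^2\le\Omega^2L^{-K}q^{d-1}\varepsilon^2\le\Omega^2\varepsilon^2. \tag{6.3}$$

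*The law $P_{v,1}$.* The inputs used in $U(t)$ are now, unconditionally, independent with law $P_{v,t}$. By (4.1) and Jensen's inequality,
$$E|\langle U(t),v\rangle-t\lambda|\le\varepsilon.$$
Since $\omega_1=1$, it follows that
$$E\Big|\sum_jw_j\langle U(j/K),v\rangle-\lambda\Big|\le\Omega\varepsilon.$$

Next, let $\Lambda=\sum_i\langle U_{\{i\}},v\rangle$. Its $i$th term is the mean of $\langle F_{\{i\}},v\rangle$ over the $i$th group. The expectation of this term is
$$E_\gamma[\langle F_{\{i\}},v\rangle(1+\psi_v(X_i))]=E_\gamma[\langle F,v\rangle\psi_v(X_i)],$$
so $E\Lambda=a_1$. The groups are independent, the density of $P_{v,1}$ is at most 2, and $L\ge2$. Therefore
$$\operatorname{Var}\Lambda\le\frac2L\sum_iE_\gamma\langle F_{\{i\}},v\rangle^2\le E_\gamma\langle F,v\rangle^2\le\varepsilon^2.$$
By Lemma 4.1 and the first expression in (6.2),
$$E|\langle W,v\rangle-\lambda|\le(\Omega+1)\varepsilon+2^{d/2}\lambda\,n\varepsilon/q^{d/2}. \tag{6.4}$$

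*Computation.* We have $U_{\{i\}}=V_i-U(0)$, where $V_i$ is the average output of $S$ when the $i$th input is drawn from $\nu_i$ and all the others from $\gamma$. Thus $W$ is a combination of the $K+1+n$ averages $U(j/K)$ and $V_i$. The absolute values of the coefficients sum to at most $\Omega+2n$. Replace each average by the mean of $M=n^2q^d$ simulations, and call the result $\widehat W$.

In each simulation, the unconditional law of the input is either $P_{v,t}^n$ for some $t$, or has density at most 2 with respect to $\gamma^n$. By (4.1) and (2.1), in both cases $E\|S\|_2^2\le2q^{d-1}(\varepsilon+\lambda)^2$. Consequently,
$$E\|\widehat W-W\|_2\le(\Omega+2n)\sqrt{\frac{2q^{d-1}}M}\,(\varepsilon+\lambda)\le C\,\frac{\varepsilon+\lambda}{\sqrt q}. \tag{6.5}$$

The test rejects when $\|\widehat W\|_2>\tau$, so (i) and (ii) hold. Under $\gamma$, the bound (6.1) follows from (6.3), (6.5) and Markov's inequality. Under $P_{v,1}$, we have $\|\widehat W\|_2\ge\langle\widehat W,v\rangle$, and (6.1) follows in the same way from (6.4) and (6.5). □

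*Remark 6.1.* The test never computes a spectral norm. The output of $T$ may have Euclidean norm as large as $q^{(d-1)/2}\varepsilon$, which would hide the signal completely. In (6.3), this factor is absorbed by $L^{-K/2}$, although the sample has been enlarged only by the factor $L$.

## 7. Optimality among fast algorithms

As is customary for average-case reductions, algorithms may use real arithmetic and Gaussian or uniform random numbers. They are given the numerical parameters of the problem.

Consider a sequence of testing problems indexed by $p$, with alternatives indexed by $v$. We call it *hard* if, for every polynomial-time test, the largest error probability stays bounded away from zero as $p\to\infty$. We use either of the following hypotheses.

**Hypothesis A (Tensor principal components).** Let $G\in(\mathbb R^q)^{\otimes d}$ have independent standard Gaussian entries. For every $\delta>0$, testing $Y=G$ against $Y=G+p^{d/4-\delta}v$ is hard.

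**Hypothesis B (Canonical correlation).** Let $b\ge0$ and $0<a<d/2+2b$. For the sign link of amplitude $p^{-b}$, testing $\gamma$ against $P_{v,1}$ from $\lceil p^a\rceil$ observations is hard.

Hypothesis A is the usual conjecture for the model of Richard and Montanari (2014). For supporting evidence, see Kunisky, Wein and Bandeira (2022) and Brennan and Bresler (2020). The threshold in Hypothesis B is the one predicted by the low-degree method; see Dudeja and Hsu (2024). Tang, Han and Zhang (2026a) find the same threshold for the detection of cumulants.

To use Hypothesis A, we must turn a single Gaussian array into a sample.

**Lemma 7.1.** *Fix $\delta>0$, and set*
$$\beta=p^{d/4-\delta},\qquad\sigma^2=d(2q)^{d-1}\log q,\qquad\theta=\beta/\sigma.$$
*For large $p$, there is a link of strength $(1+o(1))\theta$ with the following property. For every $N\le q^{d-1}$, a polynomial-time randomized map sends $Y$ to $N$ points of $\mathbb R^p$ whose joint law is within $o(1)$, in total variation, of $\gamma^N$ when $Y=G$, and of $P_{v,1}^N$ when $Y=G+\beta v$. The error is uniform in $v$.*

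**Proof.** For $i\le N$ and $j\le d-1$, draw independent standard Gaussian vectors $X_i^j\in\mathbb R^q$. Let $\mathsf A$ be the $N\times q^{d-1}$ matrix with rows $\mathsf a_i=X_i^1\otimes\cdots\otimes X_i^{d-1}$.

We first bound its operator norm. The matrix Chernoff inequality (Tropp (2012), Theorem 1.1) implies the following statement. Suppose independent positive semidefinite matrices of order $m$ have norm at most $B$, and the sum of their means has norm at most $B$. Then, for $s>1$, their sum has norm exceeding $sB$ with probability at most $m(e/s)^s$.

Apply this to the matrices $\mathsf a_i^\top\mathsf a_i$, replaced by zero unless $|X_i^j|^2\le2q$ for all $j$. With probability $1-o(1)$, none of them is replaced. Since $E\,\mathsf a_i^\top\mathsf a_i=I$, we may take $B=(2q)^{d-1}$ and $s=d\log q$. Hence $\|\mathsf A\|_{\rm op}\le\sigma$ with probability $1-o(1)$.

Off this event, the output is arbitrary. On this event, regard $Y$ as a $q^{d-1}\times q$ matrix and form
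$$\sigma^{-1}\mathsf AY+(I-\sigma^{-2}\mathsf A\mathsf A^\top)^{1/2}G',$$
where $G'$ is a fresh $N\times q$ standard Gaussian matrix. Let $X_i^d$ be the $i$th row of the result, and fill any remaining coordinates with Gaussian noise. Given $\mathsf A$, the two noise terms add up to a standard Gaussian matrix. This proves the claim for $Y=G$.

When $Y=G+\beta v$, the vector $X_i^d$ is shifted by $\theta\,v_d\prod_{j<d}\langle v_j,X_i^j\rangle$. Up to $o(1)$ in total variation, the points are therefore independent, with density with respect to $\gamma$ equal to
$$\varphi(z)=\exp(\theta yz_d-\theta^2y^2/2),\qquad z_j=\langle v_j,x^j\rangle,\quad y=z_1\cdots z_{d-1}.$$

It remains to truncate. Let $\ell=\log q$ and $Q=[-\ell,\ell]^d$, and define
$$1+\psi=\varphi\,1_Q/E[\varphi(Z)1_Q(Z)].$$
The number $\theta$ lies between two fixed negative powers of $p$. Under either the density $\varphi$ or the density 1, the complement of $Q$ has probability at most $Ce^{-\ell^2/8}$, which is smaller than every power of $1/p$. Thus the truncation changes the law of $N$ points by $o(1)$. Moreover,
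$$\psi=\theta z_1\cdots z_d+O(\theta^2\ell^{2d})\quad\text{on }Q,\qquad\psi=-1\quad\text{off }Q.$$
It follows that $|\psi|\le1$ for large $p$, that $E\psi^2=(1+o(1))\theta^2$, and that $E[Z_1\cdots Z_d\psi]=(1+o(1))\theta$. The sign symmetry and $E\psi=0$ hold by construction, so $\psi$ is a link. □

We can now state the main result.

**Theorem 7.1 (Optimality of $k$-statistics).** *Let $n=\lceil p^a\rceil$ with $a>0$. Suppose that either*

(i) *Hypothesis A holds and $a>(3d-2)/4$; or*

(ii) *Hypothesis B holds and $a\ne d/2$.*

*Then there is $c=c(d,a)>0$ such that every polynomial-time estimator satisfies*
$$R(T)\ge c\,\min\{1,\ \sqrt{p/n}+p^{d/2}/n\}$$
*for all large $p$. This rate is attained by the $k$-statistic when $a>d/2$, and by $T=0$ when $a<d/2$.*

**Proof.** The last assertion follows from Proposition 2.1. If $a\ge d-1$, then $r_{n,p}\le2\sqrt{p/n}$, and the lower bound is Proposition 3.1.

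Assume $a<d-1$, and set $m=\min\{1,p^{d/2}/n\}$. Then $r_{n,p}\le2m$ for large $p$. Suppose that $R(T)\le c_0m$ for infinitely many $p$, and restrict attention to these $p$.

Below, we choose $\eta>0$ and a link of strength $\lambda\ge cm$, both independently of $c_0$. Since $nm\le p^{d/2}$, the bound (6.1) is then at most $Cc_0+o(1)$. This is less than $1/4$ if $c_0$ is small enough. Repeat the test on $\lceil\log p\rceil$ disjoint samples and take the majority. The result is a polynomial-time test of $\gamma$ against $P_{v,1}$ whose error probabilities tend to zero, uniformly in $v$. For large $p$, it uses $N\le p^{a+2\eta}$ observations.

In case (ii), take the sign link of amplitude $p^{-b}$, with
$$b=\max\{0,a-d/2\},\qquad\eta=|a-d/2|/4.$$
Then $\lambda\ge cm$ and $a+2\eta<d/2+2b$. The test contradicts Hypothesis B.

In case (i), choose $\delta,\eta>0$ such that $a>(3d-2)/4+\delta$ and $a+2\eta<d-1$. Take the link of Lemma 7.1, with threshold $\tau=\theta/2$. Its strength satisfies
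$$\lambda\ge c\,p^{(2-d)/4-\delta}/\sqrt{\log p}\ge p^{d/2-a}\ge m$$
for large $p$, and $N\le q^{d-1}$. Composing the test with the map of Lemma 7.1 contradicts Hypothesis A. □

**Corollary 7.1 (Threshold for consistency).** *Assume Hypothesis B, and let $n=\lceil p^a\rceil$. Polynomial-time estimators with $R(T)\to0$ exist if $a>d/2$, and do not exist if $a<d/2$.*

Table 1 collects the rates.

**Table 1.** Optimal risk for $n=\lceil p^a\rceil$. The second column is the unrestricted minimax rate of Tang, Han and Zhang (2026a), up to logarithmic factors

| Range of $a$ | All estimators | Polynomial-time estimators | Hypothesis used |
|---|---|---|---|
| $1<a<d/2$ | $\sqrt{p/n}$ | $1$ | B |
| $d/2<a\le(3d-2)/4$ |$\sqrt{p/n}$ | $p^{d/2}/n$ | B |
| $(3d-2)/4<a<d-1$ | $\sqrt{p/n}$ | $p^{d/2}/n$ | A or B |
| $a\ge d-1$ | $\sqrt{p/n}$ | $\sqrt{p/n}$ | none |

***Example 7.1 (Kurtosis).*** Let $d=4$. Under Hypothesis B, consistent estimation in polynomial time requires about $p^2$ observations, against about $p$ without computational limits. Between $n=p^2$ and $n=p^3$, the best error in polynomial time has order $p^2/n$, and the $k$-statistic attains it. Above $n=p^{5/2}$, the same conclusion follows from Hypothesis A.

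## 8. Concluding remarks

Theorems 5.1 and 6.1 are unconditional. Theorem 7.1 is conditional on Hypothesis A or Hypothesis B, neither of which is proved here. Its content is that a faster rate for cumulants would refute these hypotheses, whatever the form of the estimator.

The proof of Lemma 3.1 shows that the moment array $EX^{\otimes d}$ has the same subarray $t\lambda v$ as the cumulant array. All the lower bounds therefore hold for moments as well. They use only laws whose density is at most twice the Gaussian density, so stronger tail assumptions would not help.

Some points are left open. We have not treated the boundary $a=d/2$, nor identified the best constant. The risk is a root mean square, and our argument does not cover estimators that are required to be accurate only with a fixed probability, such as $2/3$. Finally, it would be interesting to know whether Hypothesis A alone implies the whole of Table 1.

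## References

Al-Ghattas, O., Chen, J. and Sanz-Alonso, D. (2025). Sharp concentration of simple random tensors. arXiv:2502.16916.

Andrews, D.F. and Stafford, J.E. (2000). *Symbolic Computation for Statistical Inference*. Oxford Univ. Press.

Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. *Proc. Mach. Learn. Res.* **125** 648–847.

Brennan, M., Bresler, G., Hopkins, S.B., Li, J. and Schramm, T. (2021). Statistical query algorithms and low-degree tests are almost equivalent. *Proc. Mach. Learn. Res.* **134**.

Di Nardo, E., Guarino, G. and Senato, D. (2008). A unifying framework for $k$-statistics, polykays and their multivariate generalizations. *Bernoulli* **14** 440–468.

Dudeja, R. and Hsu, D. (2024). Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. *Ann. Statist.* **52** 131–156.

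Fisher, R.A. (1929). Moments and product moments of sampling distributions. *Proc. London Math. Soc. (2)* **30** 199–238.

Guédon, O. and Rudelson, M. (2007). $L_p$-moments of random vectors via majorizing measures. *Adv. Math.* **208** 798–823.

Halmos, P.R. (1946). The theory of unbiased estimation. *Ann. Math. Statist.* **17** 34–43.

Hillar, C.J. and Lim, L.-H. (2013). Most tensor problems are NP-hard. *J. ACM* **60** Art. 45.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Kaplan, E.L. (1952). Tensor notation and the sampling cumulants of $k$-statistics. *Biometrika* **39** 319–323.

Kunisky, D., Wein, A.S. and Bandeira, A.S. (2022). Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. In *Mathematical Analysis, its Applications and Computation* 1–50. Cham: Springer.

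Latała, R. (1997). Estimation of moments of sums of independent real random variables. *Ann. Probab.* **25** 1502–1513.

McCullagh, P. (1987). *Tensor Methods in Statistics*. London: Chapman and Hall.

Mendelson, S. (2021). Approximating $L_p$ unit balls via random sampling. *Adv. Math.* **386** 107829.

Nagda, A. and Raghavendra, P. (2025). On optimal distinguishers for planted clique. arXiv:2505.01990.

Richard, E. and Montanari, A. (2014). A statistical model for tensor PCA. In *Advances in Neural Information Processing Systems* **27**.

Speed, T.P. (1983). Cumulants and partition lattices. *Austral. J. Statist.* **25** 378–388.

Tang, R., Han, Y. and Zhang, A.R. (2026a). Statistical and computational limits for cumulant tensor inference: A regime in which efficient detection is harder than efficient estimation. arXiv:2603.26029.

Tang, R., Han, Y. and Zhang, A.R. (2026b). From reverse detection–estimation gaps to computational lower bounds for norm approximation. arXiv:2604.00966.

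Tropp, J.A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

Tukey, J.W. (1950). Some sampling simplified. *J. Amer. Statist. Assoc.* **45** 501–519.
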